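# Subgroup zeta functions of Heisenberg groups: closed formulae beyond ℤ, and the failure of uniformity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen and Voll computed the local subgroup zeta functions of the higher Heisenberg groups $H_n(\mathbb Z)$. We extend their formula, at every prime, to all finitely generated torsion-free nilpotent groups with cyclic commutator subgroup, to $H_n(\mathcal O_F)$ for every quadratic field $F$, and to $H_m(\mathbb Z)\times H_n(\mathbb Z)$. We then prove that no such formula exists in large degree: if $[F:\mathbb Q]$ is large, the subgroup zeta function of $H_n(\mathcal O_F)$ is not finitely uniform. For $n=1$ this refutes the subgroup case of the uniformity conjecture of Grunewald, Segal and Smith over number rings.

## 1. Introduction

For a commutative ring $R$, let $\mathfrak h_n(R)=R^n\oplus R^n\oplus R$, with bracket
$$[(x,y,z),(x',y',z')]=(0,0,x\cdot y'-x'\cdot y).$$
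Let $H_n(R)$ be the corresponding Heisenberg group.

For a finitely generated nilpotent group $\Gamma$, let $a_m(\Gamma)$ be the number of subgroups of index $m$, and put $\zeta_{\Gamma,p}(s)=\sum_i a_{p^i}(\Gamma)p^{-is}$. The subgroup zeta function of $\Gamma$ is *finitely uniform* if there are finitely many rational functions $W\in\mathbb Q(x,y)$ such that every $\zeta_{\Gamma,p}(s)$ equals one of the $W(p,p^{-s})$.

Throughout, $\mathfrak o$ is a compact discrete valuation ring with uniformizer $\pi$ and residue field $\mathbb F_q$. We put $T=q^{-s}$ and $(a;q)_m=\prod_{l=0}^{m-1}(1-aq^l)$. For an $\mathfrak o$-Lie lattice $L$, the series $\zeta_L(s)$ counts the $\mathfrak o$-subalgebras of finite index. For $i,j\ge0$ define
$$\Phi_{ij}(t)=(t;q^2)_i\,(qt;q^2)_j,\qquad \lambda_{ij}=q^{i(2j+1)},\qquad C_{ij}=\frac{(q^{2i}-q^{2j+1})(q^2;q^2)_{i+j}}{(q;q)_{2i}\,(q;q)_{2j+1}},$$
and set
$$R_n(q;t,y)=\sum_{i+j=n}\frac{C_{ij}\,\Phi_{ij}(t)}{1-\lambda_{ij}y}.$$

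### Known results

Following the cases $n=1$ (Grunewald–Segal–Smith [GSS]), $n=2$ (Woodward) and $n=3$ (Klopsch–Voll), Shen and Voll [SV, Theorem B] proved that for all $n$
$$\zeta_{\mathfrak h_n(\mathfrak o)}(s)=\frac{R_n(q;T,q^{2n}T^{n+1})}{(T;q)_{2n}}.\tag{1}$$
Their summation index is $\min(2i,2j+1)$.

Apart from (1), the families below appear to have been treated only in small rank. Examples are the three-dimensional lattices [KV], Taylor's formula for $\mathfrak h_1\times\mathfrak h_1$ (see [dSW, Ch. 2]), and machine computations at generic primes [Ro].

The conjecture in [GSS, p. 188] predicts uniform behaviour for free nilpotent groups over rings of integers, such as $H_1(\mathcal O_F)$, among primes of the same decomposition type. For *normal* subgroups in class two it was proved by Carnevale, Schein and Voll [CSV]. They also proved finite uniformity of the normal zeta functions of all $H_n(\mathcal O_F)$ and $H_n(\mathbb Z)^k$.

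Du Sautoy and Lee [dSL] have announced a counterexample for normal subgroups in class eight. The coefficient they exhibit is still given by finitely many polynomials in $p$. The first groups without finite uniformity were constructed by du Sautoy [dS], who built an elliptic curve into the presentation.

### New results

Every nilpotent $\mathfrak o$-Lie lattice with derived algebra of rank one has a basis $x_1,\dots,x_d,z$ whose only nonzero brackets are
$$[x_{2l-1},x_{2l}]=\pi^{e_l}z\quad(1\le l\le n),\qquad 0\le e_1\le\dots\le e_n,\quad 2n\le d.\tag{2}$$
Put $e_0=0$, $\delta_k=e_{k+1}-e_k$ for $k<n$, and $\delta_n=\infty$. Put
$$X_{ij}=q^d\lambda_{ij}T^{i+j+1},\qquad X_{ij}^\infty=0.$$

A *path of length $k$* is a sequence $\gamma=(\gamma_0,\dots,\gamma_k)$ that starts at $(0,0)$ and uses steps $(i,j)\to(i+1,j)$ and $(i,j)\to(i,j+1)$. These steps have weights $(1-q^{2i-2j-1})^{-1}$ and $(1-q^{2j+1-2i})^{-1}$ respectively. Let $w(\gamma)$ be the product of the weights.

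**Theorem A.** *For the lattice $L$ given by (2),*
$$\zeta_L(s)=\frac1{(T;q)_d}\sum_{k=0}^n\ \sum_{\gamma\text{ of length }k}w(\gamma)\,\Phi_{\gamma_k}(T)\,\frac{1-X_{\gamma_k}^{\delta_k}}{1-X_{\gamma_k}}\prod_{l=0}^{k-1}X_{\gamma_l}^{\delta_l}.$$
*If all $e_l=0$, this equals $R_n(q;T,q^dT^{n+1})/(T;q)_d$.*

Formula (1) is the case $d=2n$, $e_1=\dots=e_n=0$. Theorem A gives every Euler factor of every finitely generated torsion-free nilpotent group with infinite cyclic commutator subgroup.

Next let $\mathcal O=\prod_v\mathcal O_v$ be the maximal order of a quadratic étale algebra over $\mathfrak o[1/\pi]$. It is a product of one or two discrete valuation rings, of residue degrees $f_v$. Put $\varepsilon=1,-1,0$ in the split, inert and ramified cases respectively. For a polynomial $f(t)$ put
$$\langle f\rangle_{ij}=(q^{2i}-q^{2j+1})\sum_{l=0}^i\frac{q^{-2l}f(q^{-2l})}{(q^{-2l};q^2)_l\,(q^2;q^2)_{i-l}\,(q^{1-2l};q^2)_{j+1}}.$$

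**Theorem B.** *Let $L=\mathfrak o^r\times\prod_v\mathfrak h_{n_v}(\mathcal O_v)$, viewed as an $\mathfrak o$-Lie lattice. Put $N=\sum_vn_v\operatorname{rk}_{\mathfrak o}\mathcal O_v$, $d=2N+r$, and*
$$g(t)=\prod_vR_{n_v}\bigl(q^{f_v};\,t^{f_v},\,(q^dT^{n_v+1})^{f_v}\bigr).$$
*Then*
$$\zeta_L(s)=\frac1{(T;q)_d}\sum_{i+j=N}\langle g\rangle_{ij}\,\Phi_{ij}(T)\,\frac{1-\varepsilon X_{ij}}{1-qX_{ij}}.$$

This gives all Euler factors of $H_m(\mathbb Z)\times H_n(\mathbb Z)\times\mathbb Z^r$, and of $H_n(\mathcal O_F)\times\mathbb Z^r$ for quadratic $F$. Ramified primes and $p=2$ are included. In particular these zeta functions are finitely uniform.

**Theorem C.** *For every $n\ge1$ there are integers $k_0,N_0$ with the following property. Let $F$ be a number field of degree $k\ge k_0$, and let $\Gamma$ be $H_n(\mathcal O_F)$ or $H_n(\mathbb Z)^k$. Then the subgroup zeta function of $\Gamma$ is not finitely uniform. More precisely, for some $i\le N_0$, no finite set of rational functions of $p$ gives $a_{p^i}(\Gamma)$ for all primes $p$ that split completely in $F$.*

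Thus finite uniformity of subgroup zeta functions is preserved neither by base extension nor by direct products. We do not compute $k_0$, and the degrees $3\le k<k_0$ remain open.

**Method.** We evaluate at integers $s=m$, where the lattice count becomes the probability that $m$ random elements commute. A Fourier transform turns this into an average over alternating $m\times m$ matrices.

Several ingredients have precedents:

- The link between subgroup zeta functions and random generation is as in Mann [Ma].
- Higher commuting probabilities of finite Heisenberg groups are studied in [LS].
- The Markov property in Lemma 4 is modelled on Evans [Ev].
- Pfaffian cubics first appeared in this subject in [dS].

Our proofs do not use [SV].

## 2. Commuting probabilities

Let $L=V\oplus Z$, with $Z$ central, $V\cong\mathfrak o^d$, and bracket given by an alternating map $\omega:V\times V\to Z$. A subalgebra with image $\Lambda\le V$ and intersection $K$ with $Z$ exists if and only if $\omega(\Lambda,\Lambda)\subseteq K$. In that case there are $|\mathrm{Hom}(\Lambda,Z/K)|=[Z:K]^d$ of them. Summing over sublattices of finite index gives
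$$(T;q)_d\,\zeta_L(s)=\sum_{K\le Z}[Z:K]^{d-s}P_K(T),\qquad P_K(T):=(T;q)_d\sum_{\omega(\Lambda,\Lambda)\subseteq K}[V:\Lambda]^{-s}.\tag{3}$$

The same count applies to a group $\Gamma$ that is a central extension of $\mathbb Z^d$ by a free abelian group, with $\omega$ the commutator map. Hence, for every prime $p$, $\zeta_{\Gamma,p}$ is the zeta function of the corresponding $\mathbb Z_p$-Lie lattice.

Random elements of compact groups are always Haar distributed and independent. We write $\mathrm{Alt}_m(S)$ for the alternating $m\times m$ matrices with entries in $S$.

**Lemma 1.** *If $\pi^cZ\subseteq K$, then $P_K$ is a polynomial of degree at most $(c+1)d$. For every integer $m\ge0$, the value $P_K(q^{-m})$ is the probability that random $v_1,\dots,v_m\in V$ satisfy $\omega(v_a,v_b)\in K$ for all $a,b$.*

*Proof.* The event depends only on the submodule $W$ of $\bar V=V/\pi^cV$ generated by the $v_a$. By Nakayama's lemma, a given $W$ occurs with probability
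$$[\bar V:W]^{-m}(q^{-m};q)_{\dim W/\pi W}.$$
So the probability in question is $P(q^{-m})$, for one polynomial $P$ of degree at most $(c+1)d$ and all $m\ge0$.

For $m\ge d$ the $v_a$ almost surely generate a lattice of finite index. They generate a given $\Lambda$ with probability $[V:\Lambda]^{-m}(q^{-m};q)_d$. Thus $P$ and the convergent power series $P_K$ agree at a sequence of points tending to $0$, and so they are equal. ∎

In particular, adding to $V$ a summand in the radical of $\omega$ does not change $P_K$.

Now let $\mathcal O$ be a finite product of discrete valuation rings, each finite and free over $\mathfrak o$. Let $\psi$ be a character of $\mathcal O[1/\pi]$ such that the pairing $\psi(xy)$ is a self-duality with $\mathcal O^\perp=\mathcal O$. For $\mathcal O=\mathfrak o$ we call this character $\psi_0$. For $\mathcal O=\mathfrak o^k$ we use $\psi_0(x_1+\dots+x_k)$.

**Lemma 2.** *Let $Z=\mathcal O$, $V=(\mathcal O^2)^n$ and $\omega=\sum_l a_l(x_ly_l'-x_l'y_l)$, with $a_l\in\mathcal O$. Then*
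$$P_K(q^{-m})=\mathbb E_{B\in\mathrm{Alt}_m(K^\perp)}\prod_{l=1}^n\Pr_{y\in\mathcal O^m}\bigl(a_lBy\in\mathcal O^m\bigr).$$

*Proof.* The indicator of the event in Lemma 1 is
$$\mathbb E_B\,\psi\Bigl(\sum_{a<b}B_{ab}\,\omega(v_a,v_b)\Bigr).$$
The argument of $\psi$ is $\sum_l a_l\mathbf x_l^{\mathsf t}B\mathbf y_l$, where $\mathbf x_l,\mathbf y_l\in\mathcal O^m$ list the $l$-th coordinates of the $v_a$. Averaging over $\mathbf x_l$ gives the indicator of $a_lB\mathbf y_l\in\mathcal O^m$. ∎

For an order $S\subseteq\mathcal O$ and a finite $\mathcal O$-module $M$, define a function on $\{q^{-m}:m\ge0\}$ by
$$\Theta(S,M)(q^{-m})=\mathbb E_{B\in\mathrm{Alt}_m(S)}\,|\ker(B:M^m\to M^m)|.$$
If $K^\perp=\beta^{-1}S$ with $\beta\in\mathcal O$, Lemma 2 says that
$$P_K(q^{-m})=|M|^{-m}\,\Theta(S,M)(q^{-m}),\qquad M=\bigoplus_l a_l(\mathcal O/\beta\mathcal O).\tag{4}$$

## 3. An operator and its eigenfunctions

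Let $\mathcal P_N$ be the space of polynomials in $t$ of degree at most $N$. We identify a polynomial with its restriction to $\{q^{-m}:m\ge0\}$. For $f\in\mathcal P_N$ put
$$(D_Nf)(q^{-m})=\mathbb E\bigl[q^{Nk}f(q^{-k})\bigr],$$
where $k$ is the corank of a random $B\in\mathrm{Alt}_m(\mathbb F_q)$.

**Proposition 3.** *The operator $D_N$ preserves $\mathcal P_N$. Moreover:*

1. *$D_N\Phi_{ij}=\lambda_{ij}\Phi_{ij}$ whenever $i+j=N$.*
2. *Every $f\in\mathcal P_N$ equals $\sum_{i+j=N}\langle f\rangle_{ij}\Phi_{ij}$.*
3. *$\displaystyle\Phi_{ij}=\frac{\Phi_{i+1,j}}{1-q^{2i-2j-1}}+\frac{\Phi_{i,j+1}}{1-q^{2j+1-2i}}$.*
4. *$1=\sum_{i+j=N}C_{ij}\Phi_{ij}$.*

*Proof.* For $0\le a\le N$, the value $(D_Nt^{N-a})(q^{-m})$ is the expected number of linear maps $\mathbb F_q^a\to\ker B$. There are $\binom ab_qq^{mb}(q^{-m};q)_b$ linear maps $\mathbb F_q^a\to\mathbb F_q^m$ of rank $b$. A fixed $b$-dimensional subspace lies in $\ker B$ with probability $q^{-mb+\binom{b+1}2}$. Hence
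$$D_Nt^{N-a}=\sum_{b=0}^a\binom ab_qq^{\binom{b+1}2}(t;q)_b\in\mathcal P_N.$$

(1) The $N$ roots of $\Phi_{ij}$ are the $q^{-m}$ with $m$ in
$$I=\{0,2,\dots,2i-2\}\cup\{1,3,\dots,2j-1\}.$$
Alternating matrices have even rank, so $k\le m$ and $k\equiv m \pmod 2$. Thus $m\in I$ implies $k\in I$. It follows that $D_N\Phi_{ij}$ vanishes at all roots of $\Phi_{ij}$, and so is a scalar multiple of $\Phi_{ij}$.

At $m=2i$ only $B=0$ contributes. The scalar is therefore $q^{2iN-\binom{2i}2}=\lambda_{ij}$.

(2) Evaluating the residues shows that
$$\langle f\rangle_{ij}=(q^{2j+1}-q^{2i})\sum_{l=0}^i\operatorname*{Res}_{t=q^{-2l}}\frac{f(t)}{\Phi_{i+1,j+1}(t)}.$$
Take $f=\Phi_{i'j'}$ with $i'+j'=i+j=N$.

- If $i'>i$, the quotient has no pole at these points, so the sum is $0$.
- If $i'<i$, these points include all its poles and it is $O(t^{-2})$ at infinity, so the sum is again $0$.
- If $i'=i$, the quotient is $(1-q^{2i}t)^{-1}(1-q^{2j+1}t)^{-1}$, and $\langle f\rangle_{ij}=1$.

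So the $N+1$ polynomials $\Phi_{ij}$ form a basis of $\mathcal P_N$, with dual basis $\langle\cdot\rangle_{ij}$.

(3) Use $\Phi_{i+1,j}=(1-q^{2i}t)\Phi_{ij}$ and $\Phi_{i,j+1}=(1-q^{2j+1}t)\Phi_{ij}$.

(4) The case $N=0$ is clear. Apply (3) to the identity for $N-1$, and put $u=q^{2i}$, $v=q^{2j+1}$. The resulting coefficient of $\Phi_{ij}$, also when $i=0$ or $j=0$, is
$$\frac{(q^2;q^2)_{N-1}}{(q;q)_{2i}(q;q)_{2j+1}}\Bigl[u(1-v)(1-v/q)-v(1-u)(1-u/q)\Bigr].$$
The bracket equals $(u-v)(1-uv/q)=(u-v)(1-q^{2N})$. ∎

**Lemma 4.** *Let $S,S'\subseteq\mathcal O$ be orders, where $S$ is local with residue field $\mathbb F_q$ and maximal ideal $\pi S'$. Suppose that $|M/\pi M|=q^N$ and $\Theta(S',\pi M)\in\mathcal P_N$. Then $\Theta(S,M)=D_N\Theta(S',\pi M)$.*

*Proof.* Fix the reduction of $B\in\mathrm{Alt}_m(S)$ modulo $\pi S'$, and let $k$ be its corank. After a change of basis depending only on this reduction,
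$$B=\begin{pmatrix}J&Q\\-Q^{\mathsf t}&B_0\end{pmatrix}.$$
Here $J$ is invertible, $Q$ has entries in $\pi S'$, and $B_0$ is random in $\mathrm{Alt}_k(\pi S')$, independently of $J$ and $Q$.

So $B$ is congruent to $J\oplus\pi B'$, where $\pi B'=B_0+Q^{\mathsf t}J^{-1}Q$. By translation invariance, $B'$ is random in $\mathrm{Alt}_k(S')$. Multiplication by $\pi$ maps $M^k$ onto $(\pi M)^k$ with kernel of order $q^{Nk}$. Hence
$$|\ker(B\mid M^m)|=q^{Nk}\,|\ker(B'\mid(\pi M)^k)|.$$
Now take expectations. ∎

Lemma 4 with $S=S'=\mathfrak o$, together with Proposition 3, gives
$$\sum_{c\ge0}y^c\,\Theta\bigl(\mathfrak o,(\mathfrak o/\pi^c)^n\bigr)=\sum_{c\ge0}y^cD_n^c1=R_n(q;t,y).\tag{5}$$

## 4. The closed formulae

### Proof of Theorem A

Let $K=\pi^c\mathfrak o$. Write $c=e_k+u$ with $0\le k\le n$ and $0\le u<\delta_k$; this can be done in exactly one way. The module in (4) is $M=\bigoplus_{l\le k}\mathfrak o/\pi^{c-e_l}$, and
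$$c=u+\sum_{l<k}\delta_l,\qquad \log_q|M|=ku+\sum_{l<k}l\,\delta_l.$$
Repeated use of Lemma 4, followed by parts (1) and (3) of Proposition 3, gives
$$\Theta(\mathfrak o,M)=D_k^uD_{k-1}^{\delta_{k-1}}\cdots D_0^{\delta_0}1=\sum_{\gamma\text{ of length }k}w(\gamma)\,\Phi_{\gamma_k}\,\lambda_{\gamma_k}^u\prod_{l<k}\lambda_{\gamma_l}^{\delta_l}.$$
By (4), the contribution of $K$ to (3) is
$$\sum_\gamma w(\gamma)\,\Phi_{\gamma_k}(T)\,X_{\gamma_k}^u\prod_{l<k}X_{\gamma_l}^{\delta_l}.$$
Summing over $u$ and $k$ gives the formula. The last assertion follows from (3), (4) and (5). ∎

### Proof of Theorem B

Write $\mathcal O=\mathfrak o\oplus\mathfrak o\xi$, and put $S_b=\mathfrak o+\pi^b\mathcal O$ for $b\ge0$. Use the character $\psi(x+y\xi)=\psi_0(y)$. Pairing with $1$ and $\pi^b\xi$ shows that
$$S_b^\perp=\pi^{-b}\mathfrak o\oplus\mathfrak o\xi=\pi^{-b}S_b.$$

Let $K\le\mathcal O$ have finite index, and put $\mathfrak a=K\mathcal O$. Some $\alpha\in K$ generates $\mathfrak a$. In the split case this holds because $K$ is not a union of two proper subgroups. Then $\mathfrak o\subseteq\alpha^{-1}K\subseteq\mathcal O$, so $K=\alpha S_b$, where $q^b=[\mathfrak a:K]$.

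The number of $K$ with given $(\mathfrak a,b)$ is therefore $u_b=[\mathcal O^\times:S_b^\times]$. We have $u_0=1$ and, for $b\ge1$,
$$u_b=\frac{|(\mathcal O/\pi^b)^\times|}{|(\mathfrak o/\pi^b)^\times|}=q^{b-1}(q-\varepsilon).$$

Up to radical summands, the bracket of $L$ has the form in Lemma 2, with idempotents $a_l$. Since $K^\perp=(\pi^b\alpha)^{-1}S_b$, equation (4) applies with $S=S_b$ and
$$M=M_{\mathfrak a,b}:=U/\pi^b\mathfrak aU,\qquad U=\bigoplus_v\mathcal O_v^{n_v}.$$
Let $c_v$ be the valuation of $\mathfrak a$ in $\mathcal O_v$. Then
$$[\mathcal O:K]^{d-s}\,|M_{\mathfrak a,b}|^{-s}=(q^dT^{N+1})^b\,y_{\mathfrak a},\qquad y_{\mathfrak a}:=\prod_v(q^dT^{n_v+1})^{f_vc_v}.$$

For $b=0$ the components of a random $B\in\mathrm{Alt}_m(\mathcal O)$ are independent. Applying (5) over each $\mathcal O_v$ shows that $\Theta(\mathcal O,M_{\mathfrak a,0})\in\mathcal P_N$ and
$$\sum_{\mathfrak a}y_{\mathfrak a}\,\Theta(\mathcal O,M_{\mathfrak a,0})=g(t).$$

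For $b\ge1$ the order $S_b$ is local, with maximal ideal $\pi S_{b-1}$ and residue field $\mathbb F_q$. Also $\pi M_{\mathfrak a,b}\cong M_{\mathfrak a,b-1}$, and this submodule has index $q^N$. Lemma 4 gives
$$\Theta(S_b,M_{\mathfrak a,b})=D_N^b\,\Theta(\mathcal O,M_{\mathfrak a,0}).$$
Therefore
$$(T;q)_d\,\zeta_L(s)=\sum_{b\ge0}u_b\,(q^dT^{N+1})^b\,(D_N^bg)\big|_{t=T},\tag{6}$$
where $D_N$ acts only on the variable $t$. Expand $g$ in eigenfunctions by Proposition 3, and use $\sum_bu_bX^b=(1-\varepsilon X)/(1-qX)$. ∎

**Example.** We have $R_1(q;t,y)=(1-qty)/((1-y)(1-qy))$ and $D_2t^2=1$. If $p$ is inert in the quadratic field $F$, then (6) becomes
$$\zeta_{H_1(\mathcal O_F),p}(s)=\frac{(1+p^{-1})(1-p^{15}T^7)\,R_2(p;T,p^5T^3)-p^{-1}-p^{10}T^6}{(T;p)_4\,(1-p^8T^4)(1-p^{10}T^4)}.$$

## 5. Proof of Theorem C

Fix $n$, and take $\mathfrak o=\mathbb Z_p$ with $p\ge5$. If $p$ splits completely in $F$, both groups in the theorem have local zeta function $\zeta_{\mathfrak h_n(\mathbb Z_p)^k}$.

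We show that the terms of (3) with $[Z:K]=p^3$ involve traces of Hecke operators. We then show that for large $k$ these cannot cancel against the other terms.

### 5.1. Hecke traces

Let $S_\kappa$ be the space of cusp forms of weight $\kappa$ for $\mathrm{SL}_2(\mathbb Z)$, and let $\tau_\kappa(p)$ be the trace of the $p$-th Hecke operator on it. For a smooth genus one curve $E/\mathbb F_p$, put $a_E=p+1-|E(\mathbb F_p)|$.

Define monic polynomials $U_h(a)$ of degree $h$ by $U_0=1$, $U_1=a$ and $U_{h+1}=aU_h-pU_{h-1}$. The Eichler–Selberg trace formula, in the form due to Birch and Ihara [Bi, Ih], states that
$$\sum_{E/\mathbb F_p}\frac{U_h(a_E)}{|\mathrm{Aut}\,E|}=\begin{cases}p,&h=0,\\0,&h\text{ odd},\\-1-\tau_{h+2}(p),&h\ge2\text{ even}.\end{cases}\tag{7}$$
The sum runs over isomorphism classes of elliptic curves.

Call a function
$$\Psi(p)=c_0(p)+\sum_{\kappa:\,S_\kappa\ne0}c_\kappa(p)\tau_\kappa(p)$$
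a *nontrivial combination* if the sum is finite and the polynomials $c_0,c_\kappa\in\mathbb Q[x]$ are not all zero.

**Lemma 5.** *Given a number field $F$ and finitely many nontrivial combinations, there are infinitely many primes that split completely in $F$ and at which none of the combinations vanishes.*

*Proof.* Let $f$ run over the normalized eigenforms of the weights involved. Let $\rho_f$ be Deligne's $\ell$-adic representation [De], and let $\chi$ be the cyclotomic character. At Frobenius at $p\ne\ell$, their traces are the $p$-th Hecke eigenvalue of $f$ and $p$ respectively. We use two known facts.

- For large $\ell$, the image of each $\rho_f$ contains a conjugate of $\mathrm{SL}_2(\mathbb Z_\ell)$ [Ri]. So $\rho_f$ is absolutely irreducible on every open subgroup.
- If $f$ has weight $\kappa$, then $\rho_f$ has Hodge–Tate weights $0$ and $\kappa-1$, where $\chi$ has weight $1$ [Fa].

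Fix such an $\ell$, and put $\rho=\chi\oplus\bigoplus_f\rho_f$. Enlarge $F$ so that it is Galois over $\mathbb Q$ and the Zariski closure $\mathbf G$ of $\rho(G_F)$ is connected. Here $G_F=\mathrm{Gal}(\bar{\mathbb Q}/F)$.

Each combination $\Psi$ is the value at Frobenius of a linear combination $\tilde\Psi$ of the characters of the representations $\chi^i$ and $\chi^i\otimes\rho_f$. These representations are irreducible on $G_F$. By their Hodge–Tate weights, two of them can be isomorphic on $G_F$ only if they have the same $i$ and $\kappa$. In that case they have the same coefficient in $\tilde\Psi$. Linear independence of characters now shows that $\tilde\Psi$ is a nonzero regular function on $\mathbf G$.

Since $\mathbf G$ is irreducible, the product of the finitely many $\tilde\Psi$ is nonzero on $\mathbf G$. It is therefore nonzero on a nonempty open subset of $G_F$ that is stable under conjugation by $G_{\mathbb Q}$. Chebotarev's theorem finishes the proof. ∎

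By Lemma 5 there is a nonprincipal ultrafilter $\mathcal U$ on the primes that contains the set of completely split primes of every number field, and the set $\{p:\Psi(p)\ne0\}$ for every nontrivial combination $\Psi$.

Let $\mathbb Q^*$ be the field of rational-valued functions of $p$, modulo equality on a member of $\mathcal U$. Its subfield $\Bbbk$ generated by the function $p$ is a rational function field. Call a function of $p$ *tame* if its class lies in $\Bbbk$. We have:

**(T1)** A function given by finitely many rational functions on the completely split primes of a number field is tame.

**(T2)** The function $1$ and the $\tau_\kappa$ with $S_\kappa\ne0$ are linearly independent over $\Bbbk$.

### 5.2. Pfaffian cubics

A *net* is an alternating $6\times6$ matrix $B$ of linear forms in three variables over $\mathbb F_p$. Call it *smooth* if $\mathrm{Pf}\,B$ defines a smooth plane cubic.

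**Lemma 6.** *A smooth cubic $C\subset\mathbb P^2_{\mathbb F_p}$ is the Pfaffian curve of exactly*
$$|\mathrm{GL}_6(\mathbb F_p)|\,\frac{p^2-a_C}{p^2-1}$$
*nets.*

*Proof.* **Nets give bundles.** Let $B$ be such a net. Let $B^\sharp$ be its Pfaffian adjugate, so that $BB^\sharp=B^\sharp B=\mathrm{Pf}(B)I$. The partial derivatives of $\mathrm{Pf}\,B$ are linear combinations of the entries of $B^\sharp$. Hence $B^\sharp$ vanishes nowhere on $C$, and $B$ has rank $4$ along $C$. So
$$\mathcal E_B=\operatorname{coker}\bigl(B:\mathcal O_{\mathbb P^2}(-2)^6\to\mathcal O_{\mathbb P^2}(-1)^6\bigr)$$
is a rank two bundle on $C$ with $H^0(\mathcal E_B)=0$. The form $u^{\mathsf t}B^\sharp v$ is a symplectic form on $\mathcal E_B$, so $\det\mathcal E_B$ is trivial.

Conversely, every rank two bundle $\mathcal E$ on $C$ with trivial determinant and $H^0(\mathcal E)=0$ arises in this way. This is [Be, Corollary 2.4] applied to $\mathcal E(1)$; that result holds over any field of characteristic different from $2$.

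**Nets with a given bundle.** We have $H^0(\mathcal O_{\mathbb P^2}(-1))=H^1(\mathcal O_{\mathbb P^2}(-1))=0$. Thus homomorphisms $\mathcal E_B\to\mathcal E_{B'}$ correspond bijectively to pairs $(P,Q)$ of constant matrices with $PB=B'Q$.

For an endomorphism $\varphi=(P,Q)$ we get $B^\sharp P=QB^\sharp$. Its symplectic adjoint is therefore $\varphi^*=(Q^{\mathsf t},P^{\mathsf t})$. In rank two, $\varphi+\varphi^*=\operatorname{tr}\varphi$ and $\varphi\varphi^*=\det\varphi$, and both are constants.

Suppose that $\mathcal E_{B'}\cong\mathcal E_B$. After replacing $B'$ by a congruent net, we have $B'=RB$ with $R$ constant and invertible. As $B'$ is alternating, $RB=BR^{\mathsf t}$. So $(R,R^{\mathsf t})$ is a self-adjoint endomorphism, and hence a scalar.

The nets with cokernel $\mathcal E_B$ thus form a single orbit of $\mathbb F_p^\times\times\mathrm{GL}_6(\mathbb F_p)$, acting by $B\mapsto c^{-1}PBP^{\mathsf t}$. Since $\varphi\varphi^*$ is always a scalar, the map $(c,P)\mapsto(P,cP^{-\mathsf t})$ identifies the stabilizer with $\mathrm{Aut}\,\mathcal E_B$. The required number is therefore
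$$(p-1)\,|\mathrm{GL}_6(\mathbb F_p)|\sum_{\mathcal E}\frac1{|\mathrm{Aut}\,\mathcal E|}.$$

**Counting bundles.** By Atiyah's classification [At], the bundles in question over $\bar{\mathbb F}_p$ are of two kinds:

- the sums $\mathcal L\oplus\mathcal L^{-1}$ with $\mathcal L\in\mathrm{Pic}^0$ nontrivial;
- the nonsplit self-extensions of the $\mathcal L$ of order two.

Their automorphism groups are connected. By Lang's theorem, each Frobenius-stable class has exactly one form over $\mathbb F_p$.

Write $\mathrm{Pic}^0C$ as $y^2=f(x)$. The stable pairs $\{\mathcal L,\mathcal L^{-1}\}$ correspond to the elements $x\in\mathbb F_p$. According as the Legendre symbol $\eta(x)$ of $f(x)$ is $1$, $-1$ or $0$, the contribution of $x$ to $\sum1/|\mathrm{Aut}\,\mathcal E|$ is
$$\frac1{(p-1)^2},\qquad\frac1{p^2-1},\qquad\frac1{|\mathrm{GL}_2(\mathbb F_p)|}+\frac1{p(p-1)}.$$
In all three cases this equals $(p+\eta(x))/((p-1)(p^2-1))$. Finally, $\sum_x\eta(x)=-a_C$. ∎

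Every smooth cubic over $\mathbb F_p$ has a rational point. An elliptic curve $E$ has $|E(\mathbb F_p)|\cdot|\mathrm{PGL}_3(\mathbb F_p)|$ embeddings as a plane cubic, and $|E(\mathbb F_p)|\cdot|\mathrm{Aut}\,E|$ automorphisms as a curve. Hence
$$\#\{\text{plane cubics isomorphic to }E\}=\frac{|\mathrm{PGL}_3(\mathbb F_p)|}{|\mathrm{Aut}\,E|}.\tag{8}$$

For $B\in\mathrm{Alt}_m(\mathbb Q_p/\mathbb Z_p)$ put $\iota(B)=|B\,\mathbb Z_p^m|$. For a finite abelian $p$-group $Y$ and a homomorphism $\beta:Y\to\mathrm{Alt}_6(\mathbb Q_p/\mathbb Z_p)$, put
$$\theta(\beta)=\sum_{y\in Y}\iota(\beta(y))^{-n}.$$
If $Y=\mathbb F_p^3$, then $\beta$ is a net. If this net is smooth, with curve $C$, then $\theta(\beta)=\vartheta(a_C)$, where
$$\vartheta(a)=1+(p^3-1)p^{-6n}+(p-1)(p^{-4n}-p^{-6n})(p+1-a).$$
Note that $\vartheta\in\Bbbk[a]$ has degree exactly one.

**Lemma 7.** *There is a finite set $\mathcal V$ of Laurent polynomials, independent of $p$, with the following property. If $|Y|\le p^3$ and $\beta$ is not a smooth net, then $\theta(\beta)=v(p)$ for some $v\in\mathcal V$.*

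*Proof.* Say that a quantity has *finite type* if it is always the value at $p$ of a member of a fixed finite set of Laurent polynomials. Sums and products of boundedly many such quantities have finite type.

The number $\iota(\beta(y))$ is a power of $p$ with bounded exponent, and it depends only on the subgroup generated by $y$. This settles the case of cyclic $Y$.

For alternating matrices $B_1,B_2$ over $\mathbb F_p$ of size at most $6$, the rank of $B_1+uB_2$ is constant outside at most three values of $u$. So
$$\sum_{u\in\mathbb F_p}p^{-n\operatorname{rk}(B_1+uB_2)}$$
has finite type. This settles $Y=\mathbb F_p^2$.

Let $Y=\mathbb Z/p^2\times\mathbb Z/p$. The elements killed by $p$ are covered by the previous case. The others map to the unit multiples of $p^{-2}(B_1+puB_2)$ with $u\in\mathbb F_p$, where $B_1,B_2$ are fixed integral alternating matrices. In a suitable basis, $B_1=J\oplus pB_1'$ with $J$ invertible of size $2h$. Let $B_2'$ be the lower right block of $B_2$. Taking the Schur complement modulo $p^2$ gives
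$$\iota\bigl(p^{-2}(B_1+puB_2)\bigr)=p^{4h+\operatorname{rk}_{\mathbb F_p}(B_1'+uB_2')},$$
and the same argument applies.

Finally let $\beta$ be a net that is not smooth. For $h=0,1,2$, the locus in $\mathbb P^2$ where the rank is at most $2h$ is cut out by forms of degree $h+1$. It is either the whole plane, or the union of at most nine points and a possibly empty curve of degree at most three. This curve is not a smooth cubic, so its geometric components are rational. Those defined over $\mathbb F_p$ have $p+O(1)$ rational points, and the others have $O(1)$.

Each locus therefore has $p^2+p+1$ or $bp+b'$ rational points, with bounded integers $b,b'$. So $\theta(\beta)$ has finite type. ∎

### 5.3. A term that is not tame

For $L=\mathfrak h_n(\mathbb Z_p)^k$ we have $Z=\mathbb Z_p^k$ and $d=2nk$. Put
$$\sigma_{j,k}(T)=\sum_{[Z:K]=p^j}P_K(T).$$
The map $K\mapsto A=K^\perp/Z$ is a bijection onto the finite subgroups of $(\mathbb Q_p/\mathbb Z_p)^k$, and $|A|=[Z:K]$. Lemma 2 gives
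$$P_K(p^{-m})=\mathbb E_{B\in\mathrm{Alt}_m(A)}\prod_{l=1}^k\iota(B^{(l)})^{-n},\tag{9}$$
where $B^{(l)}$ is the $l$-th coordinate of $B$.

**Proposition 8.** *For some $k$, some coefficient of $\sigma_{3,k}(T)$ is not tame.*

*Proof.* Let $G$ run over the three abelian groups of order $p^3$, and put $\hat G=\mathrm{Hom}(G,\mathbb Q_p/\mathbb Z_p)$. Embeddings $G\to(\mathbb Q_p/\mathbb Z_p)^k$ are the same as $k$-tuples generating $\hat G$. A matrix $B\in\mathrm{Alt}_6(G)$ is the same as a homomorphism $\hat G\to\mathrm{Alt}_6(\mathbb Q_p/\mathbb Z_p)$.

Let $\mu$ be the Möbius function of the subgroup lattice. Define a $\Bbbk$-linear map $\Sigma:\Bbbk[z]\to\mathbb Q^*$ by
$$\Sigma(f)=\sum_G\frac1{|\mathrm{Aut}\,G|}\sum_{Y\le\hat G}\mu(Y,\hat G)\,\mathbb E_{B\in\mathrm{Alt}_6(G)}\,f\bigl(\theta(B|_Y)\bigr).$$
The power $\theta(B|_Y)^k$ is the sum of the products in (9) over all $k$-tuples in $Y$. Möbius inversion selects the generating tuples, so
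$$\Sigma(z^k)=\sigma_{3,k}(p^{-6})\qquad(k\ge0).$$
By Lemma 1, the degree of $\sigma_{3,k}$ is bounded independently of $p$. If the proposition were false, every value of $\Sigma$ would therefore be tame.

Take $f=z^e\prod_{v\in\mathcal V}(z-v(p))$, choosing $e$ so that $h=1+\deg f$ satisfies $12\mid h+2$. By Lemma 7, only the smooth nets contribute to $\Sigma(f)$. For these, $Y=\hat G\cong\mathbb F_p^3$. There are $p^{45}$ nets in all, so Lemma 6 and (8) give
$$\Sigma(f)=\frac{|\mathrm{GL}_6(\mathbb F_p)|}{p^{45}(p-1)(p^2-1)}\sum_{E/\mathbb F_p}\frac{(p^2-a_E)\,f(\vartheta(a_E))}{|\mathrm{Aut}\,E|}.$$

The polynomial $(p^2-a)f(\vartheta(a))\in\Bbbk[a]$ has degree exactly $h$. Expand it in $U_0,\dots,U_h$ and apply (7). This expresses $\Sigma(f)$ as a $\Bbbk$-linear combination of $1$ and the $\tau_\kappa$, in which $\tau_{h+2}$ has nonzero coefficient. Since $S_{h+2}\ne0$, (T2) shows that $\Sigma(f)$ is not tame. ∎

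### 5.4. No cancellation for large $k$

By (9), $P_K$ does not change if we delete the coordinates on which $A$ vanishes. Hence
$$\sigma_{j,k}=\sum_{l\ge0}\binom klQ_{j,l}.$$
Here $Q_{j,l}(T)$ is the sum of the $P_K$ over those $A\le(\mathbb Q_p/\mathbb Z_p)^l$ of order $p^j$ that vanish on no coordinate. It does not depend on $k$.

We claim that
$$[T^i]\,Q_{j,l}=0\qquad\text{if }l>ij.\tag{10}$$
This is clear for $j=0$. For $j\ge1$, such an $A$ is generated by $j$ elements, so it contains an element $\alpha$ with more than $i$ nonzero coordinates. View $\alpha$ as a character of $Z/K$. The alternating pairing $\alpha\circ\omega$ on $V$ then has radical of index greater than $p^{2i}$. Every lattice $\Lambda$ with $\omega(\Lambda,\Lambda)\subseteq K$ is isotropic for this pairing, and so has index greater than $p^i$. The definition of $P_K$ in (3) now gives (10).

By Proposition 8, some coefficient $[T^{i_0}]Q_{3,l_0}$ is not tame. Choose a $\Bbbk$-linear map $\phi:\mathbb Q^*\to\Bbbk$ that vanishes on $\Bbbk$ but not on this coefficient. Put $N_0=i_0+3$, and let $b_k$ be the coefficient of $T^{N_0}$ in $(T;p)_{2nk}\,\zeta_{\mathfrak h_n(\mathbb Z_p)^k}(s)$. By (3) and (10),
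$$\phi(b_k)=\sum_{j=0}^{N_0}p^{2nkj}\,r_j(k),\qquad r_j(k)=\sum_{l=0}^{N_0^2}\binom kl\,\phi\bigl([T^{N_0-j}]Q_{j,l}\bigr).$$

Each $r_j$ is a polynomial in $k$ over $\Bbbk$. The polynomials $\binom kl$ are linearly independent, so $r_3\ne0$. After multiplication by a common denominator, the $r_j$ lie in $\mathbb Q[p,k]$, and their degrees in $p$ are at most some $\Delta$.

Choose $k_0$ so that $2nk>\Delta$ and $r_3(k)\ne0$ for all $k\ge k_0$. For such $k$, the summands $p^{2nkj}r_j(k)$ involve disjoint sets of powers of $p$. Thus $\phi(b_k)\ne0$, and $b_k$ is not tame.

On the primes that split completely in $F$, the function $b_k$ is a $\mathbb Z[p]$-linear combination of the $a_{p^i}(\Gamma)$ with $i\le N_0$. So one of these is not tame, and (T1) gives the precise assertion of Theorem C.

Finally, if the zeta function were finitely uniform, we could expand each $W(x,y)$ in powers of $y$. Every $a_{p^i}(\Gamma)$ would then be given by finitely many rational functions of $p$, which we have just excluded. ∎
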